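\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Bes}[1]{\tilde{C}^{#1}_{\infty,\infty}}

\begin{document}
\title[A short proof of generalized H\"older estimates]{On the Cauchy problem for L\'evy generators in generalized H\"older spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R09, 35B65, 60G51}
\keywords{Generalized smoothness, non-local parabolic equations, L\'evy processes, reverse Poincar\'e inequality}

\begin{abstract}
We give a short proof of the theorem of Mikulevi\v{c}ius and Xu on parabolic equations with a scalable L\'evy measure in spaces of generalized smoothness. The gain of regularity comes from the reverse Poincar\'e inequality and Taylor's formula. No estimate of the symbol, of the transition density, or of a kernel built from them is needed.
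\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\nu$ be a L\'evy measure on $\R^d_0=\R^d\setminus\{0\}$ whose order
\[
\alpha=\inf\Big\{\sigma>0:\int_{|y|\le1}|y|^\sigma\nu(dy)<\infty\Big\}
\]
lies in $(0,2)$, and put $\chi_\alpha(y)=1_{\alpha\in(1,2)}+1_{\alpha=1}1_{|y|\le1}$. A Poisson random measure $J$ with intensity $ds\,\nu(dy)$ and its compensated version $\tilde J$ define the L\'evy process
\[
Z_t=\int_0^t\int\chi_\alpha(y)\,y\,\tilde J(ds,dy)+\int_0^t\int(1-\chi_\alpha(y))\,y\,J(ds,dy).
\]
Its semigroup is $P_tg(x)=\mathbf{E}g(x+Z_t)$, and its generator $L=L^\nu$ acts on $g\in C_b^2(\R^d)$ by
\begin{equation}\label{op}
Lg(x)=\int\big[g(x+y)-g(x)-\chi_\alpha(y)\,y\cdot\nabla g(x)\big]\nu(dy).
\end{equation}

The purpose of this note is to simplify the proof of the main theorem of Mikulevi\v{c}ius and Xu \cite{mx}. That theorem concerns the problem
\begin{equation}\label{eq}
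\partial_tu=Lu-\lambda u+f\quad\text{in }H_T=[0,T]\times\R^d,\qquad u(0,\cdot)=0,
\end{equation}
in spaces of generalized smoothness (see \cite{kl,fl} for their general theory). In these spaces the power $r^\alpha$ is replaced by a function of the following kind.

\begin{definition}[\cite{mp,mx}]
Let $w,l:(0,\infty)\to(0,\infty)$ be continuous, with $l$ nondecreasing, $w(0+)=l(0+)=0$ and $w(\infty)=\infty$. We say that $w$ is a scaling function with scaling factor $l$ if
\begin{equation}\label{scale}
w(\varepsilon r)\le l(\varepsilon)w(r),\qquad \varepsilon,r>0.
\end{equation}
\end{definition}

The Besov spaces $\Bes{\beta}$ and H\"older spaces $\tilde C^\beta$ attached to $w$ are recalled in Section 2.2. The hypothesis \textbf{A(w,l)} of \cite{mx} is recalled in Section 2.3, where we extract from it the weaker moment condition \textbf{M(w)}, with constants $c_0,N_0$. As in \cite{mx}, a solution of \eqref{eq} is a function satisfying
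\begin{equation}\label{int}
u(t,x)=\int_0^t\big[Lu-\lambda u+f\big](r,x)\,dr,\qquad(t,x)\in H_T,
\end{equation}
with $L$ extended to $\Bes{1+\beta}$ by \eqref{ext} below. The following statement contains \cite[Theorem 1.1]{mx}.

\begin{theorem}\label{main}
Let $\beta>0$ and $\lambda\ge0$, and let $\nu$ satisfy \textbf{A(w,l)}, or only \textbf{M(w)}. For every $f\in\Bes{\beta}(H_T)$, problem \eqref{eq} has exactly one solution $u\in\Bes{1+\beta}(H_T)$. For all $\kappa\in[0,1]$ and $0\le s<t\le T$,
\begin{align}
|u|_{\beta,\infty}&\le(\lambda^{-1}\wedge T)\,|f|_{\beta,\infty},\label{e1}\\
|u|_{1+\beta,\infty}&\le C|f|_{\beta,\infty},\label{e2}\\
|u(t,\cdot)-u(s,\cdot)|_{\kappa+\beta,\infty}&\le C(t-s)^{1-\kappa}|f|_{\beta,\infty}.\label{e3}
\end{align}
The constant $C$ depends only on $d,T,c_0,N_0,l(1)$ and the base $N$ of the Littlewood--Paley decomposition.
\end{theorem}

The same tools give the H\"older form of the result, \cite[Theorem 1.2]{mx}. Here $L^{\mu,\kappa}$ is the fractional power associated with a reference measure $\mu$ (see Section 5).

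\begin{theorem}\label{holder}
Let $\beta>0$ and $\lambda\ge0$, let $\nu$ and $\mu$ satisfy \textbf{M(w)}, and suppose that
\begin{equation}\label{dini}
\int_0^\infty(1\wedge t^{-1})\,l(t)^\beta\,\frac{dt}{t}<\infty.
\end{equation}
Then Theorem \ref{main} remains true when the norms $|v|_{\beta,\infty}$ and $|v|_{\kappa+\beta,\infty}$, $0<\kappa\le1$, are replaced by $|v|_\beta$ and $|v|_0+|L^{\mu,\kappa}v|_\beta$, and a factor $C$ is inserted in \eqref{e1}. The constants are independent of $f,\lambda,s,t$.
\end{theorem}

The proof in \cite{mx} rests on an exponential $L^1$ bound for frequency-localized kernels of the rescaled processes, quoted from Mikulevi\v{c}ius and Phonsom \cite[Lemma 2]{mp}. It constructs fractional powers of $L^\mu$ and $I-L^\mu$, proves several norm equivalences, estimates kernels and their time increments for smooth inputs, and passes to the limit. The sequel \cite{mx2} follows the same plan for O-regularly varying measures. It already uses the weak non-degeneracy condition \eqref{m1}.

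There are other approaches to related Schauder estimates. Those of \cite{ku,hww} use bounds on the transition density. Another is the frequency-localized maximum principle of Wang and Zhang \cite{wz}; see also \cite{li}. It was extended to stable-like kernels in \cite{lz} and to singular stable measures in \cite{liz}, by arguments based on compactness and analyticity. These last two papers also treat drift terms, which we do not.

Our proof starts from an inequality valid for every L\'evy measure:
\begin{equation}\label{rp0}
t\int|P_tg(x+y)-P_tg(x)|^2\,\nu(dy)\le\sup|g|^2.
\end{equation}
If $g$ has frequencies of size $1/R$, then $P_tg$ is almost affine on balls of radius much smaller than $R$. The second moments of the small jumps therefore turn \eqref{rp0} into a bound on $\nabla P_tg$, and hence on $P_tg$. We find that $P_t$ halves the supremum norm of $g$ in a time of order $w(R)$. Theorem \ref{main} then follows from Duhamel's formula on each frequency band, with no fractional powers and no norm equivalence.

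Inequality \eqref{rp0} is known. It is the reverse Poincar\'e inequality of Bakry--\'Emery theory in curvature zero, and we repeat its usual proof; see \cite{bl} and \cite[Section 4.7]{bgl}. It also belongs to the variance inequalities for Poisson functionals \cite{hp,lp}. The passage from decay on bands to Besov estimates is classical for the heat equation \cite[Chapter 2]{bcd}, and \cite{mx} also works band by band. What we have not found in the literature is the use of \eqref{rp0} to obtain that decay (Proposition \ref{half}).

Section 2 fixes the notation, spaces and assumptions. Section 3 contains three estimates for smooth functions, and Section 4 deduces Theorem \ref{main}. Section 5, which is not needed for Theorem \ref{main}, proves Theorem \ref{holder}. Section 6 records the two textbook facts that we use: Bernstein's inequalities and the Kolmogorov equation for $P_t$.

\section{Notation, Spaces and Assumptions}

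\subsection{Basic Notation}
Functions may be complex-valued. Vectors and matrices carry the Euclidean norm, and $|g|_0$ is the supremum of $|g|$ over its domain, $\R^d$ or $H_T$. We write $u(t)=u(t,\cdot)$ and set $0^{-1}=\infty$. The space $C_b^\infty$ consists of the smooth functions on $\R^d$ that are bounded together with each derivative. The Fourier transform is $\hat g(\xi)=\mathcal Fg(\xi)=\int e^{-i2\pi x\cdot\xi}g(x)\,dx$, and $\check g=\mathcal F^{-1}g$.

\subsection{Function Spaces}
Normalize $w(1)=1$ and fix $N>3$ with $l(N^{-1})<1$. By \eqref{scale},
\[
w_j:=w(N^{-j})\le l(N^{-1})^j,\qquad j\ge0,
\]
so $\sum_jw_j^\beta<\infty$ for every $\beta>0$. Take $\phi\in C_0^\infty(\R^d)$ supported in $\{N^{-1}\le|\xi|\le N\}$ with $\sum_{j\in\mathbf Z}\phi(N^{-j}\xi)=1$ for $\xi\ne0$. Define
\[
\hat\varphi_j=\phi(N^{-j}\cdot)\quad(j\ge1),\qquad\hat\varphi_0=1-\sum_{j\ge1}\hat\varphi_j.
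\]
The \emph{blocks} of a tempered distribution $u$ are $u_j=u*\varphi_j$, and $u=\sum_{j\geq 0}u_j$ in $\mathcal S'(\R^d)$. For $\beta>0$, the space $\Bes{\beta}(\R^d)$ is defined by the norm
\[
|u|_{\beta,\infty}=\sup_{j\ge0}w_j^{-\beta}|u_j|_0.
\]
If this norm is finite, then $\sum_j|u_j|_0<\infty$, and we identify $u$ with the bounded continuous function $\sum_ju_j$. The space $\tilde C^\beta(\R^d)$ is defined by the norm
\[
|u|_\beta=|u|_0+[u]_\beta,\qquad[u]_\beta=\sup_{x,\,y\ne0}\frac{|u(x+y)-u(x)|}{w(|y|)^\beta}.
\]
The corresponding spaces on $H_T$ consist of measurable functions, and their norms include a supremum over $t$.

Let $X_j$ be the space of bounded continuous functions whose Fourier transform is supported in $\{N^{j-1}\le|\xi|\le N^{j+1}\}$ if $j\ge1$, and in $\{|\xi|\le N\}$ if $j=0$. The $j$-th block of a bounded function lies in $X_j$. By Bernstein's inequalities (Lemma \ref{bern}), $X_j\subset C_b^\infty$, and there is $b=b(d,N)\ge1$ such that, for $g\in X_j$,
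\begin{gather}
|\nabla g|_0\le bN^j|g|_0,\qquad|\nabla^2g|_0\le bN^j|\nabla g|_0\qquad(j\ge0),\label{b1}\\
N^j|g|_0\le b|\nabla g|_0\qquad(j\ge1).\label{b2}
\end{gather}

\subsection{Assumptions and an Example}
Put $\rho(y)=|y|^{\chi_\alpha(y)}(|y|\wedge1)$. Thus $\rho(y)$ equals $|y|\wedge1$, $|y|^2\wedge1$ or $|y|^2\wedge|y|$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. We use only the following condition.

\medskip
\noindent\textbf{M(w).} There are $c_0,N_0>0$ such that, for all $0<r\le1$ and $\xi\in\R^d$,
\begin{gather}
w(r)\int_{|y|\le r}|\xi\cdot y|^2\,\nu(dy)\ge c_0r^2|\xi|^2,\label{m1}\\
w(r)\int\rho(y/r)\,\nu(dy)\le N_0,\label{m2}\\
\int_{r<|y|\le1}y\,\nu(dy)=0\quad\text{if }\alpha=1.\label{m3}
\end{gather}

Separating real and imaginary parts extends \eqref{m1} to complex $\xi$. Since $\rho(y)\ge|y|^2\ge|y|^4$ for $|y|\le1$, we have $c_0\le N_0$ and
\begin{equation}\label{m4}
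w(r)\int_{|y|\le r}|y|^4\,\nu(dy)\le N_0r^4,\qquad0<r\le1.
\end{equation}

Hypothesis \textbf{A(w,l)} is stated in terms of $\tilde\nu_R(B)=w(R)\nu(RB)$, $R>0$. It includes the following requirements.
\begin{enumerate}
\item[(i)] All the $\tilde\nu_R$ dominate one L\'evy measure $\mu^0$ on the unit ball, and $\int|\xi\cdot y|^2\mu^0(dy)\ge c_0>0$ for $|\xi|=1$.
\item[(ii)] If $\alpha=1$, then $\int_{r<|y|<R}y\,\nu(dy)=0$ whenever $0<r<R<\infty$.
\item[(iii)] For all $R>0$,
\[
\int_{|y|\le1}|y|^{\alpha_1}\tilde\nu_R(dy)+\int_{|y|>1}|y|^{\alpha_2}\tilde\nu_R(dy)\le N_0.
\]
Here $0<\alpha_2\le\alpha_1<1$ if $\alpha<1$; $0\le\alpha_2<1<\alpha_1\le2$ if $\alpha=1$; and $1<\alpha_2\le\alpha_1\le2$ if $\alpha>1$.
\end{enumerate}
It also imposes an integrability condition on the symbol of $\mu^0$, and continuity and an integral bound on the tail $r\mapsto\nu(|y|>r)$. We need none of these.

Clearly (i) gives \eqref{m1}, and (ii) gives \eqref{m3} as $R\downarrow1$. In each case of (iii), $\rho(y)\le|y|^{\alpha_1}$ for $|y|\le1$ and $\rho(y)\le|y|^{\alpha_2}$ for $|y|>1$, which gives \eqref{m2}. Hence \textbf{A(w,l)} implies \textbf{M(w)}.

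The converse fails. Let $w(r)=l(r)=r^\alpha$, let $e_1,\dots,e_d$ be the standard basis, and set
\[
\nu=\sum_{k\in\mathbf Z}\sum_{i=1}^d2^{\alpha k}\big(\delta_{2^{-k}e_i}+\delta_{-2^{-k}e_i}\big).
\]
Summing geometric series verifies \textbf{M(w)}, but the tail of $\nu$ is discontinuous.

\section{Estimates for Smooth Functions}

From now on $\nu$ satisfies \textbf{M(w)}. We use freely the elementary properties of $P_t$ listed in Lemma \ref{semi}.

\subsection{The Generator}

\begin{lemma}\label{upper}
Let $K_1=2b^2N_0$. Then $|Lg|_0\le K_1w_j^{-1}|g|_0$ for all $j\ge0$ and $g\in X_j$.
\end{lemma}

\begin{proof}
Put $r=N^{-j}$ and $z=y/r$. We may replace $\chi_\alpha(y)$ by $\chi_\alpha(z)$ in \eqref{op}: this changes nothing if $\alpha\ne1$, and is allowed by \eqref{m3} if $\alpha=1$. By Taylor's formula and \eqref{b1},
\begin{align*}
|g(x+y)-g(x)|&\le\big(b|z|\wedge2\big)|g|_0,\\
|g(x+y)-g(x)-y\cdot\nabla g(x)|&\le\big(b^2|z|^2\wedge2b|z|\big)|g|_0.
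\end{align*}
So the integrand is bounded by $2b^2\rho(z)|g|_0$, and \eqref{m2} applies.
\end{proof}

For $u\in\Bes{1+\beta}$, the lemma gives $|Lu_j|_0\le K_1w_j^\beta|u|_{1+\beta,\infty}$. Hence the series
\begin{equation}\label{ext}
Lu:=\sum_{j\ge0}Lu_j
\end{equation}
converges uniformly. This is the extension of $L$ used in \cite{mx}. Its blocks are
\begin{equation}\label{comm}
(Lu)_k=\sum_j(Lu_j)*\varphi_k=\sum_j(Lu_k)*\varphi_j=Lu_k.
\end{equation}
If $u$ is also in $C_b^2$, the function given by \eqref{op} has the same blocks, so the two definitions agree.

\subsection{The Semigroup}
For $h\in C_b^\infty$, set
\[
\Gamma(h)(x)=\int|h(x+y)-h(x)|^2\,\nu(dy).
\]

\begin{lemma}[reverse Poincar\'e inequality]\label{rp}
If $g\in C_b^\infty$ and $t>0$, then $t\,\Gamma(P_tg)\le|g|_0^2$ on $\R^d$.
\end{lemma}

\begin{proof}
Expanding the square shows that $\Gamma(h)=L(|h|^2)-2\Re(\bar hLh)$. Therefore, for $0<s<t$,
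\[
\frac{d}{ds}P_s\big(|P_{t-s}g|^2\big)=P_s\Gamma(P_{t-s}g)\ge\Gamma(P_tg).
\]
The last step is Jensen's inequality $P_s(|v|^2)\ge|P_sv|^2$, applied to $v=P_{t-s}g(\cdot+y)-P_{t-s}g$ and integrated against $\nu(dy)$. Integration in $s$ gives $t\,\Gamma(P_tg)\le P_t(|g|^2)-|P_tg|^2\le|g|_0^2$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{half}
Let $K_2=16b^4N_0\,l(1)/c_0^2$. If $j\ge1$ and $g\in X_j$, then
\[
|P_tg|_0\le\tfrac12|g|_0\qquad\text{for all }t\ge K_2w_j.
\]
\end{proposition}

\begin{proof}
Put $h=P_tg\in X_j$ and $r=\varepsilon N^{-j}$, where $\varepsilon=b^{-1}\sqrt{c_0/N_0}\le1$. By Taylor's formula,
\[
|y\cdot\nabla h(x)|\le|h(x+y)-h(x)|+\tfrac12|y|^2|\nabla^2h|_0.
\]
Take the $L^2$ norm in $y$ over $\{|y|\le r\}$ with respect to $w(r)\nu(dy)$. Estimate the three terms by \eqref{m1}, Lemma \ref{rp} and \eqref{m4} respectively, and take the supremum over $x$. This gives
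\[
\sqrt{c_0}\,r|\nabla h|_0\le\sqrt{w(r)/t}\;|g|_0+\tfrac12\sqrt{N_0}\,r^2|\nabla^2h|_0.
\]
By \eqref{b1}, $r|\nabla^2h|_0\le\varepsilon b|\nabla h|_0$. With our choice of $\varepsilon$, the last term is thus at most half of the left side and can be absorbed. Now \eqref{b2} and $w(r)\le l(1)w_j$ yield
\[
|h|_0\le\frac b\varepsilon\,r|\nabla h|_0\le\frac{2b}{\varepsilon}\Big(\frac{l(1)w_j}{c_0t}\Big)^{1/2}|g|_0=\frac12\Big(\frac{K_2w_j}{t}\Big)^{1/2}|g|_0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}: Besov Inputs}

\textsc{Existence and Estimates.} Since $f$ is bounded and measurable, we can define
\[
u(t)=\int_0^te^{-\lambda(t-s)}P_{t-s}f(s)\,ds.
\]
By Fubini's theorem, $u_j$ is given by the same formula with $f_j$ in place of $f$. As $P_t$ is a contraction,
\begin{equation}\label{u1}
|u_j|_0\le(\lambda^{-1}\wedge T)|f_j|_0,\qquad j\ge0,
\end{equation}
which proves \eqref{e1}.

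For $j\ge1$, iterating Proposition \ref{half} shows that $P_t$ has norm at most $2^{-n}$ on $X_j$ once $t\ge nK_2w_j$. Hence $|u_j|_0\le K_2w_j\sum_{n\ge0}2^{-n}|f_j|_0$. For $j=0$ we use \eqref{u1} and $w_0=1$. With $K=\max(2K_2,T)$, we obtain
\begin{equation}\label{u2}
|u_j|_0\le Kw_j|f_j|_0,\qquad j\ge0.
\end{equation}
Thus $u\in\Bes{1+\beta}(H_T)$ and \eqref{e2} holds.

To check the equation, note that by Lemma \ref{semi},
\[
e^{-\lambda(t-s)}P_{t-s}f_j(s)=f_j(s)+\int_s^t(L-\lambda)e^{-\lambda(r-s)}P_{r-s}f_j(s)\,dr.
\]
Integrate over $s\in[0,t]$. Each spatial derivative of $f_j$ is bounded on $H_T$, so Fubini's theorem gives
\begin{equation}\label{block}
u_j(t)=\int_0^t\big[Lu_j-\lambda u_j+f_j\big](r)\,dr.
\end{equation}
The series $\sum u_j$, $\sum Lu_j$ and $\sum f_j$ converge uniformly on $H_T$. Summing \eqref{block} over $j$ therefore gives \eqref{int}.

By Lemma \ref{upper}, \eqref{u2} and \eqref{u1}, the integrand in \eqref{block} is bounded by $(K_1K+2)|f_j|_0$. So $|u_j(t)-u_j(s)|_0$ is at most $(K_1K+2)(t-s)|f_j|_0$. By \eqref{u2}, it is also at most $2Kw_j|f_j|_0$. A weighted geometric mean of these two bounds gives
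\[
|u_j(t)-u_j(s)|_0\le Cw_j^\kappa(t-s)^{1-\kappa}|f_j|_0,\qquad C=\max(2K,K_1K+2),
\]
and \eqref{e3} follows.

\medskip
\textsc{Uniqueness.} Let $v\in\Bes{1+\beta}(H_T)$ satisfy \eqref{int} with $f=0$. By \eqref{comm}, $v_j(t)=\int_0^t(L-\lambda)v_j(r)\,dr$. Lemma \ref{upper} and induction on $n$ give
\[
|v_j(t)|_0\le\frac{(K_1w_j^{-1}+\lambda)^nt^n}{n!}\sup_{r\le T}|v_j(r)|_0,\qquad n\ge0.
\]
Letting $n\to\infty$, we find that every $v_j$ vanishes. Hence $v=0$. \qed

\section{Proof of Theorem \ref{holder}: Norm Equivalence}

Let $\mu$ satisfy \textbf{M(w)}. Its symmetrization $\frac12(\mu(dy)+\mu(-dy))$ satisfies \textbf{M(w)} with the same constants; let $\bar P_t$ be the semigroup of this symmetrization. In this section $K_1,K_2$ refer to $\mu$. On $C_b^\infty$, the fractional powers used in \cite{mx} are $L^{\mu,1}=L^\mu$ and
\[
L^{\mu,\kappa}g=a_\kappa\int_0^\infty(\bar P_tg-g)\frac{dt}{t^{1+\kappa}},\qquad a_\kappa^{-1}=\int_0^\infty(1-e^{-t})\frac{dt}{t^{1+\kappa}},\qquad0<\kappa<1.
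\]
For a bounded function $u$, the relation $L^{\mu,\kappa}u=v$ means that $v_j=L^{\mu,\kappa}u_j$ for all $j$, in agreement with \eqref{comm}.

Theorem \ref{holder} follows at once from Theorem \ref{main} and the two equivalences below. Both are due to \cite{mx} under \textbf{A(w,l)}. The first is now a quick consequence of Section 3. For the second we give the standard argument, which is also the one in \cite{mx}.

\begin{proposition}
For $\beta>0$ and $0<\kappa\le1$, the norms $|u|_{\kappa+\beta,\infty}$ and $|u|_0+|L^{\mu,\kappa}u|_{\beta,\infty}$ define the same space and are equivalent.
\end{proposition}

\begin{proof}
We have $|u*\varphi_0|_0\le C|u|_0\le C'|u|_{\kappa+\beta,\infty}$. It therefore suffices to show that, for $g\in X_j$,
\[
|L^{\mu,\kappa}g|_0\le Cw_j^{-\kappa}|g|_0\quad(j\ge0),\qquad|g|_0\le Cw_j^\kappa|L^{\mu,\kappa}g|_0\quad(j\ge1).
\]
(The first bound also shows, as in \eqref{ext} and \eqref{comm}, that $L^{\mu,\kappa}u$ exists for $u\in\Bes{\kappa+\beta}$.) Put $\tau=K_2w_j$.

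For $\kappa=1$, the first bound is Lemma \ref{upper}. For the second, apply Proposition \ref{half} to the semigroup $P^\mu_t$ of $\mu$ to get $\frac12|g|_0\le|g-P^\mu_\tau g|_0\le\tau|L^\mu g|_0$.

For $\kappa<1$, the first bound follows by integrating the inequality $|\bar P_tg-g|_0\le(2\wedge K_1t/w_j)|g|_0$. For the second, let $0<\delta<\tau$. By the triangle inequality, contractivity and Proposition \ref{half},
\[
\Big|\int_\delta^\infty(g-\bar P_tg)\frac{dt}{t^{1+\kappa}}\Big|_0\ge\int_\delta^\infty\big(|g|_0-|\bar P_tg|_0\big)\frac{dt}{t^{1+\kappa}}\ge\frac{|g|_0}{2\kappa\tau^\kappa}.
\]
Now let $\delta\downarrow0$.
\end{proof}

\begin{proposition}
Under \eqref{dini}, $\tilde C^\beta=\Bes{\beta}$ with equivalent norms.
\end{proposition}

\begin{proof}
Since $l$ is nondecreasing, \eqref{dini} implies $l(t)^\beta\le C(1+t)$. For $j\ge1$, $\varphi_j$ has mean zero, so
\[
|u_j|_0\le[u]_\beta\int w(N^{-j}|y|)^\beta|\check\phi(y)|\,dy\le w_j^\beta[u]_\beta\int l(|y|)^\beta|\check\phi(y)|\,dy.
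\]
Together with $|u*\varphi_0|_0\le C|u|_0$, this gives $|u|_{\beta,\infty}\le C|u|_\beta$.

Conversely, let $y\ne0$ and $t_j=N^{-j}/|y|$, so that $w_j\le l(t_j)w(|y|)$. Summing over the blocks and using \eqref{b1}, we get
\[
|u(x+y)-u(x)|\le2b\,|u|_{\beta,\infty}\,w(|y|)^\beta\sum_{j\ge0}(1\wedge t_j^{-1})\,l(t_j)^\beta.
\]
The $j$-th term is at most $N/\ln N$ times the part of the integral \eqref{dini} taken over $[t_j,Nt_j)$. These intervals are disjoint, so $[u]_\beta\le C|u|_{\beta,\infty}$. Finally, $|u|_0\le|u|_{\beta,\infty}\sum_jw_j^\beta$.
\end{proof}

\section{Appendix}

The two facts below are standard. We include their proofs for completeness.

\begin{lemma}[{Bernstein's inequalities, \cite[Lemma 2.1]{bcd}}]\label{bern}
We have $X_j\subset C_b^\infty$, and \eqref{b1} and \eqref{b2} hold with a constant $b=b(d,N)\ge1$.
\end{lemma}

\begin{proof}
Replace $g$ by $g(N^{-j}\cdot)$. Then $\hat g$ is supported in $\{|\xi|\le N\}$ if $j=0$, and in $\{N^{-1}\le|\xi|\le N\}$ if $j\ge1$. Fix $\eta\in C_0^\infty(\R^d)$ equal to $1$ near this set and, in the second case, vanishing near $0$. Differentiating $g=\check\eta*g$ and $\partial_kg=\check\eta*\partial_kg$ gives $g\in C_b^\infty$ and \eqref{b1}. In the second case,
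\[
g=\sum_{k=1}^d\mathcal F^{-1}\Big[\frac{\xi_k\eta(\xi)}{2\pi i|\xi|^2}\Big]*\partial_kg.
\]
These kernels are fixed Schwartz functions, which gives \eqref{b2}.
\end{proof}

\begin{lemma}\label{semi}
Suppose $\int\rho\,d\nu<\infty$. The operators $P_t$ form a semigroup of contractions for $|\cdot|_0$. Both $P_t$ and $L$ map $C_b^\infty$ into itself and commute there with translations, derivatives and convolution by finite measures. Moreover, $P_tX_j\subset X_j$. For $g\in C_b^\infty$, the map $t\mapsto P_tg$ is continuously differentiable in the norm $|\cdot|_0$, and
\[
\partial_tP_tg=P_tLg=LP_tg.
\]
\end{lemma}

\begin{proof}
The operator $P_t$ is convolution with the law of $-Z_t$, and $Z$ has stationary independent increments. The integrand in \eqref{op} is bounded by $2\rho(y)(|g|_0+|\nabla g|_0+|\nabla^2g|_0)$. The first two assertions follow, by dominated convergence and Fubini's theorem.

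If $g\in X_j$ and $\eta\in C_0^\infty(\R^d)$ is supported outside the $j$-th band, then $(P_tg)*\check\eta=P_t(g*\check\eta)=0$. Thus $P_tg\in X_j$.

Finally, It\^o's formula \cite[Section 4.4]{ap} gives
\begin{multline*}
g(x+Z_t)-g(x)-\int_0^tLg(x+Z_s)\,ds\\
=\int_0^t\int\big[g(x+Z_{s-}+y)-g(x+Z_{s-})\big]\tilde J(ds,dy).
\end{multline*}
The right side is a square-integrable martingale, so $P_tg-g=\int_0^tP_sLg\,ds$. The same identity for $Lg$ shows that $s\mapsto P_sLg$ is Lipschitz in the norm $|\cdot|_0$. This proves the last assertion.
\end{proof}

\end{document}
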